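\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}


\title{Optimal suppression of proton decay
in five-dimensional $SU(5)$ grand unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that proton decay can be exponentially suppressed to all
  orders of perturbation theory in a five-dimensional $SU(5)$ theory
  that has the Georgi-Glashow field content and is broken only by the
  Higgs mechanism.  A constant adjoint expectation value drives leptons
  and quarks to opposite ends of an interval of length $L$, and leaves
  their masses and mixings free.  For suitable ratios of the bulk
  masses, we prove that every Feynman diagram for nucleon decay is
  bounded by $e^{-3ML/5}$ up to powers, where $M$ is the largest bulk
  fermion mass.  The bound includes the complete Kaluza-Klein towers,
  the colored Higgs field and arbitrary local operators.  No background
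  with family-diagonal bulk masses linear in the adjoint field gives a
  better exponent.  The $X$-boson exchange is summed in closed form and
  allows $X$-boson masses of a few hundred TeV or less.  For masses of
  a few times $10^{12}$ GeV, the same spectrum also unifies the gauge
  couplings at one loop.
\end{abstract}
\maketitle

The Standard Model (SM) has so far passed its tests at the Large Hadron
Collider.  It takes its gauge group and the charges of its fermions as
input, however, and gives no reason for either.

Grand unified theories (GUTs) supply a reason by placing quarks and
leptons in common multiplets of a simple group \cite{GG}.  The price is
nucleon decay.  In $SU(5)$, the heavy gauge bosons ($X$-bosons) generate
the operators $(\overline{u^c}\gamma^\mu q)(\overline{e^c}\gamma_\mu q)$
and $(\overline{u^c}\gamma^\mu q)(\overline{d^c}\gamma_\mu l)$.  We call
their coefficients $C_e$ and $C_l$, normalized so that both equal
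$g^2/M_X^2$ in four dimensions.  The Super-Kamiokande limit \cite{SK},
\begin{eqnarray}
  \tau(p\to e^+\pi^0) > 2.4\times 10^{34}~{\rm years}\, ,
\end{eqnarray}
then requires (see, e.g., Ref.~\cite{MQ})
\begin{eqnarray} \label{eq:exp}
  C_{e,l}^{-1/2} \gtrsim 10^{16}~{\rm GeV}\, .
\end{eqnarray}
This constraint can be removed by breaking the unified group through
boundary conditions \cite{DDG,orbifold}, or by assigning the light
quarks and leptons to different representations \cite{FG}.  It is much
harder to evade if each family fills one $10+5^*$ and the symmetry is
broken spontaneously.  For that case, Kakizaki proposed to trap the
$X$-bosons on a kink of the adjoint Higgs field $\Sigma$, far from the
fermions in a fifth dimension \cite{Kakizaki}.  The suppression was
computed for the lightest $X$-boson.  The delocalized Kaluza-Klein (KK)
modes had to be removed by a cutoff, and remedies for colored Higgs
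exchange and for contact operators were only indicated.  Hebecker and
Unwin later found that higher modes undo a similar localization in flux
models \cite{HU}.  A different idea, due to Arkani-Hamed and Schmaltz, is
to separate quarks from leptons \cite{AS}.  They argued qualitatively
that loops preserve the suppression, and suggested that a GUT-breaking
vacuum expectation value (vev) could cause the separation.  Localization
at opposite ends of an interval was discussed in Refs.~\cite{KT,CMM},
and hypercharge-dependent profiles in $SU(5)$ in Refs.~\cite{KY,DGV}.
The domain-wall models of Ref.~\cite{Arai} reduce proton decay through
the overlaps of the lowest modes.  To our knowledge, no bound on the full
amplitude has been derived in such a GUT, nor is it known how much
suppression is compatible with the observed fermion masses.

In this paper, we derive such a bound and show that its exponent is the
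best possible.  We put the Georgi-Glashow model on a flat interval
$0\le y\le L$ with $SU(5)$-invariant boundary conditions.  Let $M$ be the
largest bulk fermion mass.  For a spectrum given below, every diagram
contributing to nucleon decay obeys
\begin{eqnarray} \label{eq:main}
  |{\cal A}| \le P(L)\, e^{-3ML/5}\, ,
\end{eqnarray}
where $P$ is a polynomial that depends on the diagram.  No KK mode is
discarded and no global symmetry is imposed.  Conversely, if the bulk
masses are family-diagonal and linear in $\Sigma$, no background
suppresses all dimension-six operators with a coefficient larger than
$3/5$ in the exponent.  We will also see that the model accommodates all
charged fermion masses and quark mixings, and that its KK thresholds can
unify the gauge couplings.

First we explain why localizing the $X$-bosons is not enough.  Suppose
that the members of a decuplet share a normalized profile $f(y)$, and
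that the $X$-bosons have an arbitrary mass function $M_X(y)$.  Their
modes $f_X^{(n)}$ are the Neumann eigenfunctions of
${\cal H}=-\partial_y^2+M_X^2(y)$.  The sum over the tower is
\begin{eqnarray}
  C_e = g_5^2\sum_n \frac{\langle f^2,f_X^{(n)}\rangle^2}{M_{X^{(n)}}^2}
  = g_5^2\,\langle f^2,{\cal H}^{-1}f^2\rangle\, ,
\end{eqnarray}
where $g_5^2=g^2L$ and the brackets denote integration over $y$.  The
Cauchy-Schwarz inequality gives $1=\langle f^2,1\rangle^2\le
\langle f^2,{\cal H}^{-1}f^2\rangle\langle 1,{\cal H}1\rangle$, and hence
\begin{eqnarray} \label{eq:nogo}
  C_e \ge g^2\left[\frac{1}{L}\int_0^L {\rm d}y\, M_X^2(y)\right]^{-1} .
\end{eqnarray}
For the kink of Ref.~\cite{Kakizaki} one has
$M_X^2(y)\le(c+1)M_{X^{(0)}}^2$, with $c=10$ in the example given there.
The complete tower therefore yields $C_e^{-1/2}\lesssim
3.3\,M_{X^{(0)}}/g$, wherever the fermions are placed.  An exponential
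suppression requires the multiplets themselves to be split.

Next we define the model.  The bulk contains the gauge field, the scalars
$\Sigma(24)$ and $H(5)$, and three families of Dirac fermions $\Psi(10)$
and $\Phi(5^*)$.  At both ends, $A_\mu$, $\Sigma$ and $H$ obey Neumann
conditions, while $A_5$ and the right-handed fermions vanish.  The
anomalies of $\Psi$ and $\Phi$ cancel at each boundary.  We take the
usual potential
\begin{eqnarray} \label{eq:pot}
  U = -\frac{M_\Sigma^2}{2}{\rm tr}\Sigma^2
  +\frac{\lambda_1}{4}({\rm tr}\Sigma^2)^2
  +\frac{\lambda_2}{2}{\rm tr}\Sigma^4\, .
\end{eqnarray}
For $\lambda_2>0$ and $15\lambda_1+7\lambda_2>0$, its absolute minimum is
the constant configuration
$\langle\Sigma\rangle=V{\rm diag}(2,2,2,-3,-3)$ \cite{BEGN}.  The
$X$-bosons have bulk mass $M_X=5g_5V$.  The weak triplet and the color
octet in $\Sigma$ have masses $M_3=2M_8$.  As in four dimensions, the
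coupling $H^\dagger\Sigma^2H$ is tuned to keep the doublet in $H$ light.
Its colored partner $T$ has bulk mass $M_T$.

The fermions have invariant masses and Yukawa couplings to $\Sigma$,
which we take to be family-universal.  Each component $\chi_A$, with
$A=q,u,e,d,l$ standing for $q,u^c,e^c,d^c,l$, is described by
\begin{eqnarray} \label{eq:mass}
  {\cal L}_5 = \bar\chi_A
  \left[i\gamma^\mu\partial_\mu-\gamma_5\partial_y-M_A\right]\chi_A\, ,
  \qquad M_A = M_R - v_R Y_A\, .
\end{eqnarray}
Here $R=\Psi,\Phi$ is the parent multiplet, $v_R$ is proportional to $V$,
and the hypercharges are $Y_A=1/6,-2/3,1,1/3,-1/2$.  Each component has
one left-handed zero mode $f_A\propto e^{M_Ay}$, and Dirac modes of
squared mass $M_A^2+(n\pi/L)^2$ with $n\ge1$.  Notice that the lepton has
an extreme value of the hypercharge in both multiplets.  In the window
\begin{eqnarray} \label{eq:window}
  v_\Psi>0\, ,\quad \frac16<\frac{M_\Psi}{v_\Psi}<1\, ,\qquad
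  v_\Phi<0\, ,\quad -\frac12<\frac{M_\Phi}{v_\Phi}<\frac13\, ,
\end{eqnarray}
$M_A$ is therefore positive for all quarks and negative for all leptons.
With $k_A=|M_A|$ and $N_A^2=2k_A/(1-e^{-2k_AL})$, the zero modes are
\begin{eqnarray} \label{eq:zero}
  f_A = N_Ae^{-k_Ay}\quad(A=e,l)\, ,\qquad
  f_A = N_Ae^{-k_A(L-y)}\quad(A=q,u,d)\, .
\end{eqnarray}
The masses $k_q,k_e,k_d,k_l$ are independent, while $2Y_q=Y_u+Y_e$
implies
\begin{eqnarray} \label{eq:sum}
  k_u = 2k_q+k_e\, .
\end{eqnarray}

The boundary plays an important role here.  For Gaussian profiles of a
common width \cite{AS,KY}, $q$ lies midway between $u^c$ and $e^c$.  A
large $q$-$u^c$ overlap, as needed for the top quark, then forces an
equally large $q$-$e^c$ overlap.  In Eq.~(\ref{eq:zero}), both quarks are
stopped at $y=L$.  The invariant boundary couplings
\begin{eqnarray}
  {\cal L}_5 = \delta(y-L)\left[h_u\Psi\Psi H+h_d\Psi\Phi H^\dagger\right]
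  +\delta(y)\,h_e\Psi\Phi H^\dagger+{\rm h.c.}
\end{eqnarray}
give, with group factors absorbed into the $h$'s, the Yukawa matrices
\begin{eqnarray} \label{eq:yukawa}
  y_u &=& \frac{N_qN_u}{\sqrt L}\,h_u\, ,\qquad
  y_d = \frac{N_qN_d}{\sqrt L}\left[h_d+e^{-(k_q+k_d)L}h_e\right] ,
  \nonumber\\
  y_e^T &=& \frac{N_eN_l}{\sqrt L}\left[h_e+e^{-(k_e+k_l)L}h_d\right] .
\end{eqnarray}
These equations can be solved for any $y_d$ and $y_e$ and any diagonal
$y_u$.  All charged fermion masses and the quark mixing matrix are thus
reproduced without exponentially large couplings.  The unwanted relation
$y_d=y_e^T$ is absent.

We now prove the bound on nucleon decay.  Besides the interactions above,
we allow any local gauge-invariant operator, in the bulk or on the
boundaries, as a vertex.  With $\bar k=\min(k_q,k_d)$, define
\begin{eqnarray} \label{eq:kappa}
  \kappa = \min\left\{k_e,\ k_l,\ 3\bar k,\ \bar k+M_X,\
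  \bar k+M_T\right\} .
\end{eqnarray}
Consider a diagram whose external lines are SM zero modes with Euclidean
momenta and include an odd number of leptons or antileptons.  Every
operator with $|\Delta B|=1$ is of this type, since it contains an odd
number of quark fields.  We claim that, with the regulator specified
below,
\begin{eqnarray} \label{eq:allorder}
  |{\cal A}| \le P(L)\,e^{-\kappa L}\, .
\end{eqnarray}

The first ingredient is a bound on the propagators, written in terms of
the four-momentum $p$ and the positions $y,y'$.  This representation sums
each KK tower exactly.  In the five-dimensional 't~Hooft-Feynman gauge,
a boson or ghost of bulk mass $m$ propagates with the Green function
$G(p^2)$ of $-\partial_y^2+\omega^2$, where $\omega^2=p^2+m^2$.  A
fermion propagator is obtained by applying the first-order Dirac operator
to such functions, with $m=k_A$.  For the boundary condition
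$\partial_yf=\rho f$ at both ends,
\begin{eqnarray} \label{eq:green}
  G = \frac{\left[\omega\cosh\omega y_<+\rho\sinh\omega y_<\right]
  \left[\omega\cosh\omega(L-y_>)-\rho\sinh\omega(L-y_>)\right]}
  {\omega(\omega^2-\rho^2)\sinh\omega L}\, ,
\end{eqnarray}
where $y_<$ ($y_>$) is the smaller (larger) of $y$ and $y'$.  Neumann
fields have $\rho=0$ and left-handed fermions have $\rho=M_A$.  For
Dirichlet fields,
$G=\sinh\omega y_<\sinh\omega(L-y_>)/(\omega\sinh\omega L)$.  Since
$|\rho|\le\omega$, the two brackets in Eq.~(\ref{eq:green}) are at most
$\omega e^{\omega y_<}$ and $\omega e^{\omega(L-y_>)}$, and a derivative
multiplies these bounds by $\omega$.  Using $\omega\ge m$, we find for
$j=0,1$
\begin{eqnarray} \label{eq:gbound}
  |\partial_y^{\,j}G| \le
  \frac{2\omega^{1+j}}{(\omega^2-\rho^2)(1-e^{-2\omega L})}\,
  e^{-m|y-y'|}\, .
\end{eqnarray}
The Dirichlet function obeys the same bound with $\rho=0$.  The pole of a
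fermion zero mode appears only in the prefactor, through
$\omega^2-\rho^2=p^2$, and does not weaken the exponential.

A truncation of the KK towers is nonlocal in $y$ and is not a suitable
regulator.  We use higher derivatives instead,
\begin{eqnarray} \label{eq:reg}
  G(p^2)\ \to\ G(p^2+\mu^2)\left[\Lambda^2G(p^2+\Lambda^2)\right]^N ,
\end{eqnarray}
where the products are convolutions in $y$, and $\mu$ and $\Lambda$ are
infrared and ultraviolet cutoffs.  By the triangle inequality, a
convolution of kernels obeying Eq.~(\ref{eq:gbound}) again falls as
$e^{-m|y-y'|}$.  Each integration costs at most a factor $L$, and each
kernel supplies a factor $1/|p|$ at large $p$.  Higher $y$-derivatives
coming from the vertices are reduced to first derivatives by
$\partial_y^2G=\omega^2G-\delta(y-y')$.  For a given diagram, we can thus
choose $N$ so that all loop integrals converge absolutely.  The result is
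\begin{eqnarray} \label{eq:W}
  |{\cal A}| \le P(L)\,\max_{\{y_v\}}\,
  \exp\left[-\int_0^L{\rm d}z\,W(z)\right] ,
\end{eqnarray}
where $y_v$ are the positions of the vertices, and the coefficients of
$P$ grow at most as powers of $\Lambda$ and $1/\mu$.  To define $W$, draw
each internal line as the segment between its two vertices.  Following
Eq.~(\ref{eq:zero}), draw each external lepton as the segment from its
vertex to $y=0$, and each external quark as the segment from its vertex
to $y=L$.  External SM bosons are flat and need no segment.  Then $W(z)$
is the sum of the bulk masses of the segments that cross the point $z$.

The second ingredient is a lower bound on $W$.  Every vertex, including
every counterterm, has an even number of spinor legs and conserves color
triality.  Fix $0<z<L$ different from all $y_v$, and sum these two
conservation laws over the vertices with $y_v<z$.  Let $n_<$ and $n_>$ be
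the numbers of external leptons attached to the left and to the right of
$z$.  Apart from the $n_<$ leptons, all spinor lines leaving the left set
of vertices cross $z$, so their number equals $n_<$ modulo two.  The
$n_>$ leptons cross $z$ as well.  The number of spinor segments crossing
$z$ is thus $n_<+n_>$ modulo two, which is odd.  Moreover, external
leptons and SM bosons have zero triality, so the crossing segments carry
zero total triality.  Only three cases remain:
\begin{itemize}
\item[(i)] A lepton crosses $z$.  Then $W\ge\min(k_e,k_l)$.
\item[(ii)] No lepton and at least three quarks cross $z$.  Then
  $W\ge3\bar k$, since $k_u>k_q$.
\item[(iii)] No lepton and exactly one quark cross $z$.  Its triality
  must be canceled by $T$ or by a member of the $X$ multiplet (vector,
  fifth component, Goldstone boson or ghost).  Then
  $W\ge\bar k+\min(M_X,M_T)$.
\end{itemize}
Hence $W(z)\ge\kappa$ for almost all $z$, and Eq.~(\ref{eq:allorder})
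follows from Eq.~(\ref{eq:W}).  The need for a fermion to cross the bulk
was pointed out in Ref.~\cite{AS}.  By itself it bounds $W$ only by the
smallest bulk fermion mass, and triality is what gives the sharp result.

The exponent is now easy to maximize.  Equations (\ref{eq:sum}) and
(\ref{eq:kappa}) give $M\ge k_u\ge5\kappa/3$, with equality for
\begin{eqnarray} \label{eq:opt}
  k_e=k_l=\kappa\, ,\quad k_q=k_d=\frac{\kappa}{3}\, ,\quad
  k_u=M=\frac{5\kappa}{3}\, ,\quad M_X,M_T\ge\frac{2\kappa}{3}\, .
\end{eqnarray}
This point corresponds to $v_\Psi=-v_\Phi=8\kappa/5$, $M_\Psi=3\kappa/5$
and $M_\Phi=-\kappa/5$.  It lies inside the window (\ref{eq:window}),
which proves Eq.~(\ref{eq:main}).  No cancellation is involved, since
$\kappa$ is continuous and positive throughout the window.

One may ask whether kinks or other profiles could do better.  Let
$\langle\Sigma\rangle\propto Y$ and any number of singlets depend
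arbitrarily on $y$.  We assume that the masses $M_A(y)$ are
family-diagonal and linear in $\Sigma$, with $|M_A(y)|\le M$ and
$ML\ge1$.  The zero modes $f_A\propto\exp\int^yM_A$ are positive.  A
product $\Pi$ of $n$ of them obeys $\Pi(y')\ge\Pi(y)e^{-nM|y-y'|}$, so
that for every $y$
\begin{eqnarray} \label{eq:lip}
  \int_0^L{\rm d}y'\,\Pi(y') \ge \frac{1-e^{-nML}}{nM}\,\Pi(y)
  \ge \frac{\Pi(y)}{2nM}\, .
\end{eqnarray}
Taking $\Pi=f_A^2$ shows that $\hat f_A\equiv f_A/(2\sqrt M)\le1$.  Now
choose $q$ and $e^c$ from one decuplet.  To become massive, $q$ must
overlap with some $u^c$, and $e^c$ with some $l$.  There are then points
$y_1$ and $y_0$ at which
\begin{eqnarray} \label{eq:eta}
  \hat f_q(y_1)\hat f_u(y_1)\ge\eta\, ,\qquad
  \hat f_e(y_0)\hat f_l(y_0)\ge\eta\, ,
\end{eqnarray}
and each of the four factors is itself at least $\eta$.  For instance,
bulk overlap integrals of size $\epsilon$ give $\eta=\epsilon/(4ML)$.  At
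fixed SM Yukawa couplings, $\eta$ cannot fall faster than a power of $ML$
unless the five-dimensional couplings are exponentially large.  By
linearity, $\partial_y\ln(f_q^2/f_e)=2M_q-M_e$ is the mass of the third
member of the decuplet, and is at most $M$ in magnitude.  Therefore
\begin{eqnarray} \label{eq:tradeoff}
  \hat f_q(y_0)^2\hat f_e(y_1) \ge
  e^{-ML}\hat f_q(y_1)^2\hat f_e(y_0) \ge \eta^3e^{-ML}\, .
\end{eqnarray}
The invariant bulk operators $(\Psi\Psi)(\Psi\Psi)^\dagger$ and
$(\Psi\Psi)(\Psi\Phi)$ contain the baryon-number-violating terms
$(qq)(u^ce^c)^\dagger$ and $(qq)(ql)$.  By Eqs.~(\ref{eq:lip}) and
(\ref{eq:eta}), their overlap integrals satisfy
\begin{eqnarray}
  I_1=\int{\rm d}y\,f_q^2f_uf_e\ge2M\eta^2\hat f_e(y_1)\, ,\qquad
  I_2=\int{\rm d}y\,f_q^3f_l\ge2M\eta\,\hat f_q(y_0)^3\, .
\end{eqnarray}
Equation (\ref{eq:tradeoff}) then gives
$I_1^3I_2^2\ge(2M)^5\eta^{17}e^{-3ML}$, or
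\begin{eqnarray} \label{eq:converse}
  \max(I_1,I_2) \ge 2M\eta^{17/5}\,e^{-3ML/5}\, .
\end{eqnarray}
Thus the exponent in Eq.~(\ref{eq:main}) is optimal in this class of
backgrounds.

To compare with experiment we also need the prefactor, which we compute
for tree-level $X$-boson exchange.  The scalars with the quantum numbers
of $X$ connect left- and right-handed components, and do not couple to
two zero modes.  Colored Higgs exchange obeys Eq.~(\ref{eq:allorder}) and
carries small Yukawa couplings in addition.  The vector tower gives
\begin{eqnarray}
  C_e = g_5^2\int{\rm d}y\,{\rm d}y'\,
  f_q(y)f_u(y)\,G_X(0;y,y')\,f_q(y')f_e(y')\, ,
\end{eqnarray}
and $C_l$ follows by replacing $f_qf_e$ with $f_df_l$.  Setting $z=L-y$
and $a=k_q+k_u$, we obtain
\begin{eqnarray} \label{eq:C}
  C_e &=& g_5^2N_q^2N_uN_e\,e^{-k_eL}J(k_e-k_q)\, ,\nonumber\\
  C_l &=& g_5^2N_qN_uN_dN_l\,e^{-k_lL}J(k_l-k_d)\, .
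\end{eqnarray}
Here $J(b)=\int_0^L{\rm d}z\,e^{bz}\varphi(z)$, and $\varphi$ is the
Neumann solution of $-\varphi''+M_X^2\varphi=e^{-az}$,
\begin{eqnarray}
  \varphi(z) = \frac{1}{M_X^2-a^2}\left[e^{-az}
  -a\,\frac{\cosh M_X(L-z)-e^{-aL}\cosh M_Xz}{M_X\sinh M_XL}\right] .
\end{eqnarray}
Multiplying the differential equation by $e^{bz}$ and integrating by
parts twice, we find
\begin{eqnarray} \label{eq:J}
  J(b) &=& \frac{1}{M_X^2-b^2}\left[\frac{1-e^{-(a-b)L}}{a-b}
  +b\,\varphi(0)-b\,e^{bL}\varphi(L)\right] \nonumber\\
  &\to& \frac{M_X+a-b}{M_X(M_X+a)(M_X-b)(a-b)}\, .
\end{eqnarray}
The first line is exact, and its apparent poles are removable.  The
second is the limit of large $L$ for $b<\min(a,M_X)$.  At the point
(\ref{eq:opt}) with $M_X=\kappa$, we have $a=2\kappa$, $b=2\kappa/3$ and
$J\to7/(4\kappa^3)$.  Up to relative corrections of order
$e^{-\kappa L/3}$,
\begin{eqnarray} \label{eq:result}
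  C_e = C_l = \frac73\sqrt{\frac53}\;\kappa L\,e^{-\kappa L}\,
  \frac{g^2}{M_X^2}\, .
\end{eqnarray}
The exponent of Eq.~(\ref{eq:allorder}) is thus attained already at tree
level.

As a low-scale example, take $L^{-1}=5$ TeV, $\kappa L=60$ and $g^2=0.5$.
The first KK modes of the SM gauge bosons lie at $16$ TeV and the
$X$-bosons at $300$ TeV.  Equation (\ref{eq:result}) gives
$C_{e,l}^{-1/2}\simeq3\times10^{17}$ GeV, well above the bound
(\ref{eq:exp}).  The loop parameter of naive dimensional analysis is
$5g_5^2M/(24\pi^3)\simeq0.3$, so the largest bulk mass is not far below
the strong coupling scale.

The lightest $X$-boson can be made lighter still by the invariant term
$-(r/2)\delta(y-L)\,{\rm tr}F_{\mu\nu}F^{\mu\nu}$ with $r>0$.  Its
squared mass is then the minimum of
$\int(f'^2+M_X^2f^2)/[\int f^2+rf(L)^2]$, and the trial function
$f=e^{-M_X(L-y)}$ gives
\begin{eqnarray}
  M_{X^{(0)}}^2 \le M_X/r\, .
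\end{eqnarray}
Summed to all orders in $r$, this term is a transverse vertex at $y=L$ of
strength $rp^2/[1+rp^2G(p^2;L,L)]\le rp^2$.  It leaves
Eq.~(\ref{eq:allorder}) intact, and affects Eq.~(\ref{eq:C}) only through
$g_5^2=g^2(L+r)$.  For $r=L$, our example has $M_{X^{(0)}}<8/L=40$ TeV,
at the price of doubling the loop parameter.  We thus recover a localized
$X$-boson within an order of magnitude of $L^{-1}$, as envisaged in
Ref.~\cite{Kakizaki}, with the whole tower retained.

Finally we examine gauge coupling unification, for $r=0$.  Hebecker and
Westphal showed that a bulk vev produces calculable power-like thresholds,
including those of split bulk fermions \cite{HW}.  Here the thresholds
come from the very masses that protect the proton.  The boundary
conditions respect $SU(5)$, so the KK sums with the bulk masses set to
zero are universal and can be absorbed into $\alpha_G=g^2/4\pi$.  The
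remainder is finite,
\begin{eqnarray}
  F(x) = \sum_{n\ge1}\ln\left(1+\frac{x^2}{n^2\pi^2}\right)
  = \ln\frac{\sinh x}{x}\, .
\end{eqnarray}
At one loop, omitting small scheme-dependent constants,
\begin{eqnarray} \label{eq:run}
  \alpha_i^{-1}(M_Z) = \alpha_G^{-1}+\frac{\beta_i^{\rm SM}}{2\pi}\,t
  +\sum_{A=T,3,8}\frac{\beta_i^A}{2\pi}\ln\frac{M_X}{M_A}
  -\sum_A\frac{\beta_i^A}{4\pi}F(|M_A|L)\, ,
\end{eqnarray}
where $t=\ln(M_X/M_Z)$ and $\beta_i^{\rm SM}=(41/10,-19/6,-7)$.  The
coefficients $\beta_i^A$ of one KK level are listed in
Table~\ref{tab:beta}.  We neglect the bulk operator
${\rm tr}\,\Sigma F^2$.  It is odd under the reflection of $y$ combined
with $\Sigma\to-\Sigma$, which is broken in the bulk only softly, by
$M_\Psi$ and $M_\Phi$.

\begin{table}[t]
  \begin{tabular}{c|ccccccccc}
    $A$ & $X$ & $T$ & $\Sigma_3$ & $\Sigma_8$
    & $q$ & $u$ & $e$ & $d$ & $l$ \\ \hline
    $\beta_1^A$ & ~$-50/3$~ & ~$1/15$~ & $0$ & $0$
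    & ~$2/5$~ & ~$16/5$~ & ~$12/5$~ & ~$4/5$~ & ~$6/5$~ \\
    $\beta_2^A$ & $-10$ & $0$ & ~$1/3$~ & $0$
    & $6$ & $0$ & $0$ & $0$ & $2$ \\
    $\beta_3^A$ & $-20/3$ & $1/6$ & $0$ & ~$1/2$~
    & $4$ & $2$ & $0$ & $2$ & $0$
  \end{tabular}
  \caption{\label{tab:beta}\footnotesize One-loop coefficients per KK
    level.  The Dynkin index is multiplied by $-7+1/3$ for $X$ (a complex
    massive vector and a complex scalar), by $1/3$ for $T$, by $1/6$ for
    $\Sigma_{3,8}$, and by $4$ for three families of Dirac fermions.}
\end{table}

Consider the spectrum (\ref{eq:opt}) with $M_X=M_T=M_3=2M_8=\kappa$, and
allow $k_l\ge\kappa$.  With $x=\kappa L$ and $\Delta=F(k_lL)-F(x)$,
Eq.~(\ref{eq:run}) gives
\begin{eqnarray} \label{eq:unif}
  4\pi(\alpha_1^{-1}-\alpha_2^{-1}) &=& \frac{218}{15}t+\frac{16}{3}F(x)
  +\frac{24}{5}F\!\left(\frac x3\right)
  -\frac{16}{5}F\!\left(\frac{5x}{3}\right)+\frac45\Delta\, ,\nonumber\\
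  4\pi(\alpha_2^{-1}-\alpha_3^{-1}) &=& \frac{23}{3}t-\ln2+\frac76F(x)
  +\frac12F\!\left(\frac x2\right)
  +2F\!\left(\frac{5x}{3}\right)-2\Delta\, .
\end{eqnarray}
For $\alpha_i^{-1}(M_Z)=(59.02,29.59,8.48)$, the left-hand sides are
$369.8$ and $265.3$.  If $k_l=\kappa$, the solution is $x\simeq19.3$ and
$t\simeq24.6$, so that
\begin{eqnarray}
  M_X\simeq4\times10^{12}~{\rm GeV}\, ,\quad
  \alpha_G^{-1}\simeq34\, ,\quad
  C_{e,l}^{-1/2}\simeq1.4\times10^{16}~{\rm GeV}\, .
\end{eqnarray}
Raising $k_l$ increases the margin.  The values $x=24$, $k_lL\simeq31.9$
and $t\simeq23.76$ also solve Eq.~(\ref{eq:unif}), and give
\begin{eqnarray}
  M_X\simeq2\times10^{12}~{\rm GeV}\, ,\quad
  \alpha_G^{-1}\simeq33\, ,\quad
  C_e^{-1/2}\simeq6\times10^{16}~{\rm GeV}\, ,
\end{eqnarray}
with $C_l\ll C_e$.  The Georgi-Glashow fields alone can therefore satisfy
one-loop unification and Eq.~(\ref{eq:exp}) with realistic charged
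fermion masses.  The loop parameter is about $0.1$ in both cases.
However, the KK thresholds reach a third of $\alpha_G^{-1}$, and higher
orders may shift $x$ by several units.  These numbers are examples and
should not be read as predictions of the lifetime.

Our results have some further limits.  The bound (\ref{eq:allorder})
holds diagram by diagram.  The powers of $L$ in $P$ include the radiative
shifts of the bulk masses, so numerical estimates should use renormalized
masses, and nonperturbative effects are not covered.  Operators with an
even number of leptons are not covered either.  At a low scale, $B-L$
should be imposed to forbid neutron-antineutron oscillation and large
Majorana masses.  It is an accidental symmetry of the interactions that
define the model, and is compatible with Dirac neutrino masses from
singlets at $y=0$.  In the low-scale example, the measured gauge couplings
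have to be fitted with higher-dimensional operators \cite{HSW}.  The
doublet-triplet tuning remains in all cases.

In summary, we have shown that a constant adjoint vev on an interval
protects the proton in spontaneously broken $SU(5)$ with minimal matter.
Fermion parity and color triality bound every nucleon decay diagram,
whether it involves $X$-bosons, colored Higgs fields or contact operators,
with all KK modes included.  The resulting factor $e^{-3ML/5}$ is optimal
for family-diagonal bulk masses linear in the adjoint field, and it places
no restriction on the fermion masses.  Since the upper bound uses only
locality and two discrete charges, it can also be applied to other unified
groups in which quarks and leptons receive bulk masses of opposite sign.

\end{document}
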